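\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\G}{\Gamma}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ml}{\mathrm{Ml}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\GPr}{\mathrm{GPr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the classification of\\[4pt] cubic vertex-transitive graphs of girth at most five}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\hrule

\begin{abstract}
Eiben, Jajcay and \v Sparl classified the cubic vertex-transitive graphs of girths $3$, $4$ and $5$. We give a short, self-contained proof of their result. In the hardest case, that of girth $5$, an edge cut of size two shows that the number of $5$-cycles through a vertex is not divisible by $5$. Some automorphism therefore rotates a $5$-cycle, and the exceptional graphs can be read off from its orbits.
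\end{abstract}

\hrule

\begin{quotation}
\noindent{\em\small Keywords: vertex-transitive graph, cubic graph, girth, truncation, consistent cycle}
\end{quotation}

\section{Introduction}

Replacing the vertices of a regular graph by cycles is a classical way of building cubic graphs, used by Sachs \cite{Sac} and generalized by Exoo and Jajcay \cite{ExoJaj}. Eiben, Jajcay and \v Sparl \cite{EJS} proved that, with explicit exceptions, every connected cubic vertex-transitive graph of girth $g\le 5$ is such a truncation of an arc-transitive $g$-valent graph. Poto\v cnik and Vidali \cite{PV} gave a second proof, under the weaker hypothesis of girth-regularity, which we do not treat here.

In both papers the graphs are sorted according to how the girth cycles through a vertex are distributed among its three edges. For girth $5$ this leaves a number of distributions to be excluded. In \cite{EJS} this is done by a sequence of edge-coloring arguments. The proof in \cite{PV} develops inequalities for these distributions, studies the extremal case, and uses maps on surfaces.

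For arc-transitive graphs of girth $5$ a quicker route is known, and it is the source of the main idea of this paper. Glover and Maru\v si\v c \cite[Proposition~3.4]{GM} count the $5$-cycles using arc-transitivity, find by a Sylow argument an automorphism that rotates one of them, and reconstruct the graph from its orbits. Dobson, Hujdurovi\'c, Imrich and Ortner \cite[Theorem~4.1]{DHIO} carry out the same reconstruction, assuming that a rotation exists and that every edge lies on a girth cycle.

Our contribution is to show that the rotation is available in every connected cubic \emph{vertex}-transitive graph of girth $5$, and at very little cost. All one needs to know is that a vertex does not lie on exactly five $5$-cycles. That fact is a special case of a recent theorem of Jooken and Lohvynov \cite{JL}, which has a long proof, but for cubic graphs it follows in a few lines from an edge cut of size two. The distribution of the $5$-cycles among the edges then never has to be analyzed. We also treat the graphs with disjoint girth cycles for all three girths at once, and we obtain the ladders from a single involution. Beyond the orbit-stabilizer relation, the only outside result we use is Cauchy's theorem that a finite group of order divisible by a prime $p$ has an element of order $p$.

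One clause of the original statement needs correcting. Theorems~6.2 and~6.3 of \cite{EJS} assert that a truncation of girth $4$ or $5$ has the same automorphism group as the truncated graph. As recorded in \cite[Section~3]{DHIO}, it is in general only a subgroup. We identify this subgroup exactly, and Example~\ref{ex} shows that it can be proper. Everything else in Theorems~6.1--6.3 of \cite{EJS} is proved as stated there.

\section{Preliminaries}

All graphs are finite and simple. We write $\G(v)$ for the set of neighbors of a vertex $v$ in $\G$, and $\G_2(v)$ for the set of vertices at distance $2$ from $v$. A {\em $k$-path} has $k$ edges, and a {\em girth cycle} is a shortest cycle. A girth cycle has no chords, so in a cubic graph each of its vertices has exactly one neighbor outside it. In a vertex-transitive graph all vertices lie on the same number of girth cycles. This number is denoted by $\lambda$ throughout.

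For $n\ge3$, the {\em prism} $\Pr(n)$ is the Cayley graph of $\ZZ_2\times\ZZ_n$ with connection set $\{(1,0),(0,\pm1)\}$, and the {\em M\"obius ladder} $\Ml(n)$ is the Cayley graph of $\ZZ_{2n}$ with connection set $\{\pm1,n\}$. For $k\ge2$, the {\em generalized prism} $\GPr(k)$ has vertex set $\ZZ_2\times\ZZ_{2k}$, with $(i,j)\sim(i,j+1)$ for all $j$ and $(i,j)\sim(i+1,j+1)$ for even $j$. It is vertex-transitive, since the maps sending $(i,j)$ to $(i+1,j)$, to $(i,j+2)$ and to $(i,1-j)$ are automorphisms. Prisms, M\"obius ladders, $K_4$, the Petersen graph and the dodecahedron are of course vertex-transitive as well.

We describe truncations in the language of \cite{PV}.

\begin{construction}
Let $\Lambda$ be a $g$-regular graph, $g\ge3$. A {\em dihedral scheme} $\cZ$ on $\Lambda$ assigns to each vertex $u$ a $g$-cycle $Z_u$ on the set $\Lambda(u)$, whose edges need not be edges of $\Lambda$. Let $\Aut(\Lambda,\cZ)$ be the group of all $h\in\Aut(\Lambda)$ that map $Z_u$ to $Z_{u^h}$ for every $u$. We call $\cZ$ {\em arc-transitive} if this group is transitive on the arcs of $\Lambda$.

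The vertices of the {\em truncation} $T(\Lambda,\cZ)$ are the arcs $(u,w)$ of $\Lambda$. The vertex $(u,w)$ is joined to $(w,u)$ by a {\em blue} edge, and to $(u,x)$ by a {\em red} edge whenever $wx$ is an edge of $Z_u$.
\end{construction}

The truncations with $\cZ$ arc-transitive are exactly the generalized truncations by $C_g$ in the sense of \cite[Theorem~5.1]{EJS}. There one chooses an arc-transitive group $H\le\Aut(\Lambda)$ and an $H_v$-invariant cycle on one neighborhood $\Lambda(v)$, and transports this cycle to the other vertices by $H$. That is the same as choosing an $H$-invariant dihedral scheme.

\section{Truncations and disjoint girth cycles}

We first determine the automorphisms of a truncation. The argument is essentially that of \cite[Sections~2 and~3]{EJS}.

\begin{lemma}\label{le:aut}
Let $\cZ$ be a dihedral scheme on a $g$-regular graph $\Lambda$, where $3\le g\le5$, and let $\G=T(\Lambda,\cZ)$. Then $\G$ is cubic, its girth cycles are its red $g$-cycles, and the action on arcs identifies $\Aut(\Lambda,\cZ)$ with $\Aut(\G)$. In particular, $\G$ is vertex-transitive if and only if $\cZ$ is arc-transitive.
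\end{lemma}

\begin{proof}
The red edges form one $g$-cycle for each vertex of $\Lambda$, and the blue edges form a perfect matching. If a cycle of $\G$ has blue edges, they form a closed trail in $\Lambda$, so there are at least three of them and the cycle has length at least $6$. Thus the girth cycles are the red cycles.

Each $\alpha\in\Aut(\G)$ therefore permutes the red cycles and induces some $h\in\Aut(\Lambda)$. As $(u,w)$ is the only vertex on the red cycle of $u$ with a neighbor on the red cycle of $w$, we have $(u,w)^\alpha=(u^h,w^h)$. Conversely, for $h\in\Aut(\Lambda)$ this formula defines a permutation that determines $h$ and preserves the blue edges. It preserves the red edges precisely when $h\in\Aut(\Lambda,\cZ)$.
\end{proof}

\begin{example}\label{ex}
These two graphs appear in \cite[Section~5]{EJS}. On $K_5$ with vertex set $\ZZ_5$, the scheme $Z_u=(u+1,u+2,u+4,u+3)$ is preserved by the arc-transitive group $\mathrm{AGL}_1(5)$. On $K_6$ with vertex set $\ZZ_5\cup\{\infty\}$, the group $\mathrm{PSL}_2(5)$ is arc-transitive, and its stabilizer $\{x\mapsto\pm x+b\}$ of $\infty$ preserves the cycle $(0,1,2,3,4)$. This again gives an arc-transitive scheme. For $g=4,5$, a vertex stabilizer in $\Aut(K_{g+1},\cZ)$ has order at most $2g<g!$. So both truncations have fewer automorphisms than the truncated graph. \hfill$\blacktriangle$
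\end{example}

The next result settles the case $\lambda=1$ for all three girths.

\begin{proposition}\label{pro:disjoint}
Let $\G$ be a connected cubic vertex-transitive graph of girth $g\le5$ with $\lambda=1$. Then $\G$ is a truncation $T(\Lambda,\cZ)$ of a $g$-regular graph by an arc-transitive scheme, or $g=3$ and $\G\cong\Pr(3)$, or $g=4$ and $\G$ is a generalized prism.
\end{proposition}

\begin{proof}
Let $C(v)$ be the girth cycle through $v$, and let $v'$ be the neighbor of $v$ outside it. By transitivity, the number $m$ of edges between $C(v)$ and $C(v')$ does not depend on $v$. Since $g$ edges leave each girth cycle, $m$ divides $g$.

Let $d$ denote distance along a girth cycle. If $u\ne v$ satisfy $C(u)=C(v)$ and $C(u')=C(v')$, then $uu'$ and $vv'$ lie on a cycle of length $d(u,v)+d(u',v')+2$. It passes through $v$ and is not $C(v)$, so
\begin{equation}\label{eq}
d(u,v)+d(u',v')+2>g.
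\end{equation}

\noindent{\bf Case 1:} $m=1$.\\
Contracting the girth cycles gives a simple $g$-regular graph $\Lambda$, and $v\mapsto(C(v),C(v'))$ is a bijection from $V(\G)$ to the arcs of $\Lambda$. It carries each girth cycle $C$ to a cycle $Z_C$ on $\Lambda(C)$, so $\G\cong T(\Lambda,\cZ)$. The scheme is arc-transitive by Lemma~\ref{le:aut}.
\medskip

\noindent{\bf Case 2:} $m=g$.\\
Now $\G$ consists of two $g$-cycles joined by a perfect matching. For $g=3$ this is $\Pr(3)$. By (\ref{eq}), both neighbors $u$ of $v$ on $C(v)$ satisfy $d(u',v')\ge g-2$. This is impossible for $g=5$, and also for $g=4$, where $v'$ has only one antipode.
\medskip

\noindent{\bf Case 3:} $g=4$ and $m=2$.\\
Let $v^*$ be the other vertex of $C(v)$ with a neighbor on $C(v')$, so that $(v^*)'=(v')^*$. By transitivity $d(v,v^*)$ is constant, and by (\ref{eq}) it equals $2$. Hence each pair $\{v,v^*\}$ is completely joined to the other pair on $C(v)$, and is joined by a matching to a pair on another $4$-cycle. As $\G$ is connected, the pairs can be numbered $P_j$, $j\in\ZZ_{2k}$, with $P_j$ and $P_{j+1}$ completely joined for even $j$ and matched for odd $j$. Naming the vertices of $P_j$ as $(0,j)$ and $(1,j)$, with equal first coordinates along each matching, gives $\G\cong\GPr(k)$.
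\end{proof}

\section{The classification for girths $3$, $4$, and $5$}

The graphs listed in the three theorems of this section are vertex-transitive by Section~2 and Lemma~\ref{le:aut}, and that lemma also gives the statements about automorphism groups. Proposition~\ref{pro:disjoint} proves the converse when $\lambda=1$. {\em In the proof of each theorem we may therefore assume that $\G$ is vertex-transitive with $\lambda\ge2$.}

\subsection{Girth 3}

A cubic graph $\Lambda$ has just one dihedral scheme $\cZ$, so $\Aut(\Lambda,\cZ)=\Aut(\Lambda)$.

\begin{theorem}
A connected cubic graph $\G$ of girth $3$ is vertex-transitive if and only if it is isomorphic to $K_4$, to $\Pr(3)$, or to the truncation of an arc-transitive cubic graph $\Lambda$. In the last case $\Aut(\G)\cong\Aut(\Lambda)$.
\end{theorem}

\begin{proof}
Two triangles through a vertex share an edge, so there are triangles $(x,y,a)$ and $(x,y,b)$ with $a\neq b$. A second triangle through $a$ uses $ax$ or $ay$, and its third vertex can only be $b$. Thus $a\sim b$ and $\G\cong K_4$.
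\end{proof}

\subsection{Girth 4}

\begin{theorem}
A connected cubic graph $\G$ of girth $4$ and order $2n$ is vertex-transitive if and only if it is isomorphic to $\Pr(n)$ with $n\ge4$, to $\Ml(n)$ with $n\ge3$, to $\GPr(n/2)$ with $n$ even, or to $T(\Lambda,\cZ)$ for an arc-transitive scheme $\cZ$ on a tetravalent graph $\Lambda$. In the last case $\Aut(\G)\cong\Aut(\Lambda,\cZ)\le\Aut(\Lambda)$.
\end{theorem}

\begin{proof}
Call two vertices {\em twins} if they have the same neighborhood. The classes of twins all have the same size, and each neighborhood is a union of classes, so this size is $1$ or $3$. If it is $3$, then $\G\cong K_{3,3}\cong\Ml(3)$. Assume that it is $1$. Then each $2$-path lies on at most one $4$-cycle, since otherwise its ends would be twins. Hence $\lambda\le3$.
\medskip

\noindent{\bf Case 1:} $\lambda=3$.\\
Every $2$-path lies on a $4$-cycle. Take a $4$-cycle $(v_0,v_1,v_2,v_3)$, and let $u_i$ be the neighbor of $v_i$ outside it. The $u_i$ are distinct, as there are no triangles and no distinct twins. So the fourth vertex of the $4$-cycle through $(u_i,v_i,v_{i+1})$ is not $v_{i+2}$, and must be $u_{i+1}$. This gives $\G\cong\Pr(4)$.
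\medskip

\noindent{\bf Case 2:} $\lambda=2$.\\
At each vertex $v$, one edge $vv^\sigma$ lies on both $4$-cycles through $v$, and each of the other two edges lies on one. The edges $vv^\sigma$ thus form a perfect matching, and the remaining edges form a $2$-factor $F$. The $4$-cycle through an edge $uv$ of $F$ contains $uu^\sigma$ and $vv^\sigma$, so $u^\sigma v^\sigma$ is an edge of $F$. The involution $\sigma$ is therefore an automorphism of $F$.

If $D$ is a cycle of $F$, then $D$ and $D^\sigma$ cover $V(\G)$, by connectedness. If $D^\sigma\ne D$, then $\G$ is a prism. If $D^\sigma=D$, then $\sigma$ fixes no vertex and no edge of $D$. It is then the half-turn of $D$, and $\G$ is a M\"obius ladder.
\end{proof}

\subsection{Girth 5}

In a cubic graph of girth $5$, the set $\G_2(v)$ has six vertices, each adjacent to exactly one neighbor of $v$. Taking the edge opposite to $v$ gives a bijection from the $5$-cycles through $v$ to the edges within $\G_2(v)$. In the vertex-transitive case, therefore,
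\begin{equation}\label{eq:sphere}
\text{$\G_2(v)$ contains exactly $\lambda$ edges, for every vertex $v$.}
\end{equation}
This count is also the starting point of \cite{JL}.

\begin{lemma}\label{le:five}
In a cubic vertex-transitive graph of girth $5$, the number $\lambda$ is not divisible by $5$.
\end{lemma}

\begin{proof}
We first note that two distinct edges lie on at most two common $5$-cycles. Indeed, two vertices have at most one common neighbor, so a $3$-path lies on at most one $5$-cycle, and a $2$-path on at most two. A $5$-cycle through two disjoint edges contains an edge joining them. By the girth there is at most one such edge, and the three edges form a $3$-path.

By (\ref{eq:sphere}), exactly $12-2\lambda$ edges leave the ball of radius $2$ around a vertex, so $1\le\lambda\le6$. Suppose that $\lambda=5$. Then just two edges $e$ and $f$ leave the ball, and every cycle through $e$ also passes through $f$. Let $x$ be an end of $e$. Each $5$-cycle through $x$ contains either both $e$ and $f$, or both edges at $x$ other than $e$. Hence $\lambda\le2+2$, a contradiction.
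\end{proof}

The next lemma, and the reconstruction that follows it, adapt the arguments of \cite{GM} and \cite{DHIO} mentioned in the introduction.

\begin{lemma}\label{le:rot}
A connected cubic vertex-transitive graph $\G$ of girth $5$ has a $5$-cycle $C=(v_0,\dots,v_4)$ and an automorphism $\rho$, all of whose vertex orbits have size $5$, such that $v_i^\rho=v_{i+1}$ for all $i\in\ZZ_5$.
\end{lemma}

\begin{proof}
Let $G=\Aut(\G)$, let $n=|V(\G)|$, and let $q$ be the largest power of $5$ dividing $n$. By Lemma~\ref{le:five}, the number $n\lambda/5$ of $5$-cycles is not divisible by $q$. So for some $5$-cycle $C$ the orbit length $|G:G_C|$ is not divisible by $q$. But $q$ divides $|G|$, by transitivity. Hence $5$ divides $|G_C|$, and $G_C$ contains an element $\rho$ of order $5$.

If $\rho$ fixed a vertex, it would fix each of its three neighbors, and so, by connectedness, every vertex. Thus all orbits of $\rho$ have size $5$. In particular $\rho$ acts on $C$ as a nontrivial rotation, and we replace it by a suitable power.
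\end{proof}

\begin{theorem}
A connected cubic graph $\G$ of girth $5$ is vertex-transitive if and only if it is isomorphic to the Petersen graph, to the dodecahedron, or to $T(\Lambda,\cZ)$ for an arc-transitive scheme $\cZ$ on a $5$-valent graph $\Lambda$. In the last case $\Aut(\G)\cong\Aut(\Lambda,\cZ)\le\Aut(\Lambda)$.
\end{theorem}

\begin{proof}
Take $C$ and $\rho$ as in Lemma~\ref{le:rot}. The neighbors $u_i$ of the $v_i$ outside $C$ form an orbit $U$ of $\rho$. By the girth, $u_i\not\sim u_{i+1}$. So if $U$ contains an edge, then applying $\rho$ gives $u_i\sim u_{i+2}$ for all $i$, and $\G$ is the Petersen graph.

Suppose that $U$ is independent, and let $a$ and $b$ be the neighbors of $u_0$ other than $v_0$. Since $\lambda\ge2$, the set
\[
\G_2(v_0)=\{v_2,v_3,u_1,u_4,a,b\}
\]
contains an edge other than $v_2v_3$. As $a,b\notin U$ and $a\not\sim b$, this edge joins $u_1$ or $u_4$ to $a$ or $b$. Applying $\rho$ if necessary, we see that $u_0$ and $u_1$ have a common neighbor $w_0$, which lies outside $V(C)\cup U$. Let $W$ be its orbit, and put $w_i=w_0^{\rho^i}$. Then
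\[
\G(v_i)=\{v_{i-1},v_{i+1},u_i\},\qquad \G(u_i)=\{v_i,w_{i-1},w_i\}.
\]
So the neighbor $x_i$ of $w_i$ other than $u_i$ and $u_{i+1}$ is not in $V(C)\cup U$. It is not in $W$ either, or $W$ would induce a $1$-regular graph on five vertices. The $x_i$ thus form a fourth orbit of $\rho$.

The vertex $v_0$ lies on $C$, on $(v_0,v_1,u_1,w_0,u_0)$ and on $(v_4,v_0,u_0,w_4,u_4)$, so $\lambda\ge3$. By (\ref{eq:sphere}), there are at least three edges within
\[
\G_2(u_0)=\{v_1,v_4,u_1,u_4,x_0,x_4\}.
\]
The only ones with an end in $V(C)\cup U$ are $v_1u_1$ and $v_4u_4$. Therefore $x_4\sim x_0$, and applying $\rho$ gives $x_i\sim x_{i+1}$ for all $i$.

We now know all three neighbors of each of the twenty vertices $v_i,u_i,w_i,x_i$, so $\G$ has no other vertices. It consists of the cycles $(v_0,\dots,v_4)$, $(u_0,w_0,u_1,w_1,\dots,u_4,w_4)$ and $(x_0,\dots,x_4)$, together with the edges $v_iu_i$ and $w_ix_i$. This is the usual plane drawing of the dodecahedron.
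\end{proof}

\end{document}
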